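# A short proof of the complete separation of spreading models from asymptotic models

Claude

*Autonomous unpublished manuscript*

**Abstract.** Argyros and Motakis solved a problem of Odell by constructing reflexive spaces with a uniformly unique spreading model in which no subspace has a unique asymptotic model. We give a short proof based on one implicit norm equation. It uses no norming set, auxiliary space or basic inequality. It also gives better constants and isometric asymptotic models.

## 1. Introduction

Scalars are real. Subspaces are closed and infinite dimensional.

An array $(x^i_j)_j$, $i\in\mathbb N$, generates $(e_i)$ as an *asymptotic model* [HO] if, for all $d$ and all scalars,
$$\Big\|\sum_{i\le d}a_ix^i_{j_i}\Big\|\to\Big\|\sum_{i\le d}a_ie_i\Big\|\qquad(j_1<\dots<j_d,\ j_1\to\infty).$$
If all rows are the same sequence, $(e_i)$ is its *spreading model* [BS].

A finite dimensional space $E$ with a normalized basis is an *asymptotic space* of $W$ [MMT] if the second player wins the following game for every $\varepsilon>0$. In each of $\dim E$ rounds, the first player names a finite codimensional subspace of $W$ and the second picks a unit vector in it. The second player wins if these vectors are $(1+\varepsilon)$-equivalent to the basis of $E$.

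The *$p$-convexification* $E^{(p)}$ of a space $E$ with a 1-unconditional basis has the norm $\|\,|a|^p\|_E^{1/p}$. In particular $E^{(1)}=E$.

**Theorem 1.** For each $1\le p<\infty$ there is a reflexive space $X_p$ with a 1-unconditional basis and the following properties.

1. Every normalized weakly null sequence has a subsequence whose spreading model is $3^{1/p}$-equivalent to the unit vector basis of $\ell_p$.
2. Every subspace contains an array of normalized weakly null sequences whose asymptotic model is isometrically the unit vector basis of $c_0$.
3. Let $E$ be finite dimensional with a normalized 1-unconditional basis. Then $E^{(p)}$ is an asymptotic space of every subspace, and is $(1+\varepsilon)$-block representable in every block subspace for every $\varepsilon>0$. The basis of $\ell_q$ is finitely block representable in a given block subspace if and only if $p\le q\le\infty$.

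**Theorem 2.** In $X_1^*$, every normalized weakly null sequence has a subsequence whose spreading model is 3-equivalent to the unit vector basis of $c_0$. Every subspace of $X_1^*$ contains an array of normalized weakly null sequences whose asymptotic model is isometrically the unit vector basis of $\ell_1$.

Thus no subspace of these spaces has a unique asymptotic model, and none is asymptotic-$\ell_q$ or asymptotic-$c_0$. A change of weights gives the companion result.

**Theorem 3.** There is a reflexive space with a 1-unconditional basis in which every normalized weakly null sequence has a subsequence with a spreading model equivalent to the unit vector basis of $\ell_1$, but the equivalence constants are unbounded in every subspace.

### Previous work

These are the theorems of Argyros and Motakis [AM], in slightly sharper form. Their spreading model constants are 4 for $p=1$, 8 for $p>1$, and 4 for the dual. Their proofs give the asymptotic models up to the constants $1+\varepsilon$, $6$ and $3+\varepsilon$, respectively.

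I know of no other proof. The space of Kutzarova and Motakis [KM] has a short analysis, but it has two different spreading models in every subspace. The spaces of [AGMM] have a unique asymptotic model and settle a different separation problem.

The proof in [AM] builds a norming set from two lacunary sequences and functionals with vector weights. It estimates norms in a family of auxiliary spaces by induction over their norming sets. A second induction, the basic inequality, transfers those estimates to the space. The case $p>1$ and Theorem 3 each have their own norming set and auxiliary spaces.

### What is new

We use a variant of the space in [AM], defined by equation (2) below. No estimate requires induction over the construction of the norm. One upper estimate, Proposition 4.1, follows from a short lemma about cutting an average into intervals, and it serves all three theorems. The case $p>1$ follows by convexification. In the dual, one application of Hahn–Banach replaces the iterated decomposition of functionals in [AM].

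Several ideas are borrowed:

- From [AM] come the constraint that later pieces have large weights, the device of discarding the first piece, and the passage to a limiting distribution of weights in the dual.
- Constraints originate in [OS], as does the device used for Theorem 1(3). Implicit norms and mixed Schreier norms come from [FJ] and [AD].
- Lemma 3.1 is the usual construction of repeated averages [AD, AMT]. Lemma 3.3 uses James's blocking argument [J] and rapidly increasing sequences [S].
- A direct estimate on arrays, for a different space, appears in [KM].

### Standard facts

We write "for $j_1\ll\dots\ll j_d$" to mean: for all large $j_1$, all $j_2$ large enough in terms of $j_1$, and so on. We use three classical facts.

- **James's theorem** [LT]. A space with an unconditional basis is reflexive if no normalized block sequence is equivalent to the unit vector basis of $c_0$ or $\ell_1$.
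- **Gliding hump** [LT]. In a space with a basis, every normalized weakly null sequence has a subsequence that differs from a block sequence by a norm null sequence. For every subspace $W$ there is a normalized block sequence $(z_i)$ with $\sum_i\operatorname{dist}(z_i,W)<\infty$. Hence $\operatorname{dist}(x_j,W)\to0$ for every bounded block sequence $(x_j)$ in $[z_i]$.
- **Ramsey's theorem** [BS, HO]. Every normalized array generates an asymptotic model after passing to a subsequence of its columns.

Bounded block sequences in a reflexive space are weakly null. So, once reflexivity is known, it suffices to prove the assertions about spreading and asymptotic models for block sequences and block subspaces. The models may be computed along $j_1\ll\dots\ll j_d$, using rows whose norms tend to 1.

## 2. The space

For $A\subset\mathbb N$ and $t\in A$, let $A_t=[t,t^+)$, where $t^+$ is the next element of $A$, or $\infty$ if there is none. For $x\in c_{00}$, let $A_tx$ be the restriction of $x$ to this interval.

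The Schreier family $\mathcal S_0$ consists of the sets with at most one element. The family $\mathcal S_{n+1}$ consists of $\emptyset$ and the unions of sets $F^1<\dots<F^d$ in $\mathcal S_n$ with $d\le\min F^1$. We use their standard properties [AA, AD]. They increase with $n$, and they are closed under subsets and under *spreads*, that is, images under strictly increasing maps $\phi$ with $\phi(t)\ge t$. Moreover,

$$G\in\mathcal S_r,\quad F^t\in\mathcal S_n,\quad F^t\subset G_t\ \ (t\in G)\quad\Longrightarrow\quad\bigcup_{t\in G}F^t\in\mathcal S_{n+r}.\tag{S}$$

Fix integer weights $2=m_0<m_1\le m_2\le\cdots$ with $m_n\to\infty$ and $m_n\le n^2+2$. Theorems 1 and 2 use the **standard weights** $m_n=n^2+2$. These satisfy $m_1=3$ and
$$m_{n+r}\le(m_n-1)m_r\qquad(n\ge0,\ r\ge1),\tag{1}$$
since the difference of the two sides is $n\big(n(r^2+1)-2r\big)\ge0$.

Define norms $|\cdot|_k$, $k\ge1$, on $c_{00}$ by
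$$|x|_k=\max\Big\{\|x\|_\infty,\ \sup_{n\ge k}\frac1{m_n}\sup_{F\in\mathcal S_n}\sum_{t\in F}|F_tx|_t\Big\}.\tag{2}$$
To solve (2), start with $\|\cdot\|_\infty$ for every $k$ and iterate the right side. The iterates increase and are at most $\|\cdot\|_1$. Their limits are 1-unconditional norms satisfying (2).

Let $X$ be the completion of $c_{00}$ under $\|x\|=|x|_1$. Put
$$\sigma_F(x)=\sum_{t\in F}|F_tx|_t,\qquad \sigma_{n,k}(x)=\max\{\sigma_F(x):F\in\mathcal S_n,\ F\subset[k,\infty)\},\qquad\sigma_n=\sigma_{n,1}.$$
The maximum exists because points of $F$ beyond $\operatorname{supp}x$ can be deleted without changing $\sigma_F(x)$.

All these seminorms are monotone in the absolute values of the coordinates. Both $|\cdot|_k$ and $\sigma_{n,k}$ decrease in $k$, and $\sigma_{n,k}$ increases in $n$. Also $\sigma_n(x)\le\min\{m_n\|x\|,\|x\|_1\}$. By (2), for every $k$,
$$\|x\|=\max\Big\{|x|_k,\ \max_{1\le n<k}\frac{\sigma_n(x)}{m_n}\Big\}.\tag{3}$$

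**Lemma 2.1.** Let $x\in c_{00}$.

(a) If $\operatorname{supp}x\subset[k,\infty)$, then $\sigma_{0,k}(x)=|x|_k$, and $\sigma_F(x)\le\|x\|+\sigma_{F\cap[k,\infty)}(x)$ for every finite $F$.

(b) If $n\ge0$, $r\ge1$ and $G\in\mathcal S_r$, then $\sum_{t\in G}\sigma_{n,t}(G_tx)\le m_{n+r}\|x\|$.

*Proof.* (a) The first assertion follows from monotonicity. For the second, only the last of the intervals $F_t$ with $t<k$ can meet $\operatorname{supp}x$, and it contributes at most $\|x\|$.

(b) Choose $F^t\in\mathcal S_n$ with $F^t\subset G_t$ attaining $\sigma_{n,t}(G_tx)$. By (S), their union $F$ belongs to $\mathcal S_{n+r}$. For $s\in F^t$ we have $(F^t)_s\cap G_t\subset F_s$. So the sum is at most $\sigma_F(x)\le m_{n+r}\|x\|$. ∎

A block sequence is *labelled* if it is indexed as $(x_t)_{t\in M}$, with $M\subset\mathbb N$ infinite and $\operatorname{supp}x_t\subset M_t$.

**Lemma 2.2.** Every normalized block sequence has a subsequence with a labelling $(x_t)_{t\in M}$ such that, for some $n\ge0$, we have $\sigma_{n,t}(x_t)\ge m_n-1$ for all $t\in M$. Consequently,
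$$\Big\|\sum_{t\in G}a_tx_t\Big\|\ge\frac{m_n-1}{m_{n+r}}\sum_{t\in G}|a_t|\qquad(r\ge1,\ G\in\mathcal S_r,\ G\subset M).\tag{4}$$
For the standard weights, the constant in (4) is at least $1/m_r$.

*Proof.* Suppose that for every $k$, infinitely many terms $x$ satisfy $|x|_k=1$. Alternately choose a label $t$ beyond all earlier supports and a term $x_t$ supported in $[t,\infty)$ with $|x_t|_t=1$. Then $n=0$ works.

Otherwise (3) gives an $n\ge1$ such that infinitely many terms satisfy $\sigma_n(x)=m_n$. Label these terms by the minima of their supports and apply Lemma 2.1(a).

The remaining assertions follow from Lemma 2.1(b) and (1). ∎

## 3. Flat sequences

For a probability vector $c$, write $c(H)=\sum_{t\in H}c_t$. Call $c$ an *$(r,\varepsilon)$-average* if $\operatorname{supp}c\in\mathcal S_r$ and $c(H)\le\varepsilon$ for all $H\in\mathcal S_{r-1}$. In particular $\|c\|_\infty\le\varepsilon$.

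**Lemma 3.1.** Every infinite $M\subset\mathbb N$ supports an $(r,\varepsilon)$-average, for all $r\ge1$ and $\varepsilon>0$.

*Proof.* Take an integer $N\ge2/\varepsilon$. For $r=1$, use the uniform distribution on $N$ points of $M\cap[N,\infty)$.

To pass from $r$ to $r+1$, choose successive $(r,\varepsilon_i)$-averages $c^1,\dots,c^N$ on $M\cap[N,\infty)$, where $\varepsilon_1=1$ and $\varepsilon_{i+1}=\varepsilon/(2\max\operatorname{supp}c^i)$. Their mean $c$ has support in $\mathcal S_{r+1}$.

Let $H\in\mathcal S_r$, and let $c^i$ be the first of these averages whose support meets $H$. Then $H$ is a union of at most $\max\operatorname{supp}c^i$ sets from $\mathcal S_{r-1}$. So $c^h(H)\le\varepsilon/2$ for $h>i$, and $c(H)\le1/N+\varepsilon/2\le\varepsilon$. ∎

**Lemma 3.2 (cutting an average).** Let $(y_t)_{t\in M}$ be a labelled block sequence in the unit ball. Suppose that $k$ and $\delta>0$ satisfy
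$$\Big|\sum_tb_ty_t\Big|_k\le\delta\|b\|_1+\|b\|_\infty\quad\text{for all finitely supported }b.\tag{5}$$
Let $c$ be an $(r,\varepsilon)$-average on $M$. Let $F\in\mathcal S_r$ be a subset of $[k,\infty)$ that is a union of at most $D$ sets from $\mathcal S_{r-1}$, where $D\ge1$. Then
$$\sigma_F\Big(\sum_tc_ty_t\Big)\le\delta+3m_rD\varepsilon .$$

*Proof.* Every spread $H$ of a subset of $F$ is also a union of at most $D$ sets from $\mathcal S_{r-1}$. Hence $c(H)\le D\varepsilon$.

Let $B=\{t\in M:M_t\cap F\ne\emptyset\}$. If $t<t'$ are consecutive elements of $B$, then $F$ meets $[t,t')$. So $B$ without its first element is a spread of a subset of $F$, and $c(B)\le2D\varepsilon$. Therefore
$$\sigma_F\Big(\sum_{t\in B}c_ty_t\Big)\le2m_rD\varepsilon.$$

For $t\in M\setminus B$ and $s\in F$, the vector $F_sy_t$ equals $y_t$ if $t\in F_s$, and is zero otherwise. Since $|\cdot|_s\le|\cdot|_k$, (5) gives
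$$\sigma_F\Big(\sum_{t\notin B}c_ty_t\Big)\le\sum_{s\in F}\Big(\delta\,c(F_s)+\max_{t\in F_s}c_t\Big)\le\delta+D\varepsilon.$$
The last step holds because choosing one point from each $F_s$ gives a spread of $F$. Add the two estimates. ∎

Condition (5) always holds with $k=\delta=1$. So for every labelled block sequence in the unit ball,
$$\sigma_n\Big(\sum_tc_ty_t\Big)\le1+\varepsilon\quad\text{if $c$ is an }\Big(n+1,\frac{\varepsilon}{3m_{n+1}}\Big)\text{-average on the labels.}\tag{6}$$

Call a normalized block sequence $(y_i)$ *flat* if $\limsup_i\sigma_n(y_i)\le1$ for every $n$. Call it *sparse* if it satisfies (5) for every $k$, with $\delta=\delta_k:=2/\sqrt{m_k}$. Both properties pass to subsequences and do not depend on labels.

**Lemma 3.3.** (a) Every block subspace contains a flat sequence. (b) Every flat sequence has a sparse subsequence.

*Proof.* (a) Take $(x_t)_{t\in M}$ in the subspace as in Lemma 2.2, and put
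$$d_r=\lim_{k\to\infty}\inf\Big\{\Big\|\sum_ta_tx_t\Big\|:a\text{ a probability vector on }M\cap[k,\infty),\ \operatorname{supp}a\in\mathcal S_r\Big\}.$$
We have $d_r\le1$, and by (4), $1/d_r$ grows at most quadratically. So, given $n$ and $\varepsilon>0$, there are $r$ and $\gamma$ with
$$d_r<\gamma<(1+\varepsilon)d_{r+n+1}.$$

Choose successive convex combinations $v_s$ of the $x_t$, with index sets in $\mathcal S_r$ and $\|v_s\|\le\gamma$. Label each by the minimum $s$ of its index set. Let $v=\sum_sc_sv_s$, with $c$ as in (6). Then $\sigma_n(v)\le(1+\varepsilon)\gamma$.

By (S), $v$ is a convex combination of the $x_t$ with index set in $\mathcal S_{r+n+1}$. If $c$ is supported far enough out, it follows that $\|v\|>\gamma/(1+\varepsilon)$. Thus $y=v/\|v\|$ satisfies $\sigma_n(y)\le(1+\varepsilon)^2$. Choose successive such vectors with $n\to\infty$ and $\varepsilon\to0$.

(b) Choose a subsequence and integers $1=n_1<n_2<\cdots$ such that
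$$\sigma_{n_i}(y_i)\le2,\qquad\|y_i\|_1\le\sqrt{m_{n_{i+1}}}.$$
Fix $n\ge k$. Then $\sigma_n(y_i)/m_n\le\delta_k$ unless $n_i<n<n_{i+1}$. This exception occurs for at most one $i$, and for that $i$ we have $\sigma_n(y_i)/m_n\le1$. Hence
$$\frac1{m_n}\sigma_n\Big(\sum_ib_iy_i\Big)\le\delta_k\|b\|_1+\|b\|_\infty .$$
Since also $\|\sum_i b_iy_i\|_\infty\le\|b\|_\infty$, (2) gives (5). ∎

## 4. The upper estimate

Let $(y_t)_{t\in M}$ be any labelled sequence that is flat and sparse. For each $r\ge1$, choose successive $(r,1/j)$-averages $c^{r,j}$ on $M$, $j=1,2,\dots$, and put
$$u^r_j=m_r\sum_tc^{r,j}_ty_t .$$

**Proposition 4.1.** Let $r_1,\dots,r_d\ge1$ and $\eta>0$. For $j_1\ll\dots\ll j_d$ and all $a\in\mathbb R^d$,
$$\Big\|\sum_{l\le d}a_lu^{r_l}_{j_l}\Big\|\le\max\{\Phi(a),\Psi(a)\}+\eta\|a\|_1,$$
where
$$\Phi(a)=\sup_{n\ge1}\frac1{m_n-1}\sum_{h:\,r_h<n}m_{r_h}|a_h|,\qquad \Psi(a)=\max_{l\le d}\Big(|a_l|+\frac1{m_{r_l}}\sum_{h>l:\,r_h<r_l}m_{r_h}|a_h|\Big).$$

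*Proof.* Fix $k$ with $m_{r_l}\delta_k<\eta$ for all $l$. Write $u_l=u^{r_l}_{j_l}$, $D_1=k$ and $D_{l+1}=\max\operatorname{supp}u_l$. Once $D_l$ is known, every sufficiently large $j_l$ gives $\operatorname{supp}u_l\subset(D_l,\infty)$ and the following three estimates.

- By sparseness, $|u_l|_k\le\eta$.
- By flatness, $\sigma_k(u_l)\le m_{r_l}+\eta$.
- By Lemma 3.2, $\sigma_H(u_l)\le\eta$ whenever $H\in\mathcal S_{r_l}$ is a subset of $[k,\infty)$ that is a union of at most $D_l$ sets from $\mathcal S_{r_l-1}$.

Let $x=\sum_la_lu_l$. If $\|x\|=|x|_k$, then $\|x\|\le\eta\|a\|_1$ and we are done. Otherwise (3) gives $1\le n<k$ and a nonempty $F\in\mathcal S_n$ with $m_n\|x\|=\sigma_F(x)$.

The set $H=F\cap[k,\infty)$ belongs to $\mathcal S_n$ and is a union of at most $\min F$ sets from $\mathcal S_{n-1}$. Therefore
$$\sigma_H(u_h)\le\begin{cases}m_{r_h}+\eta&\text{always},\\ \eta&\text{if }r_h>n,\text{ or if }r_h=n\text{ and }\min F\le D_h,\\ 0&\text{if }\min F>D_{h+1}.\end{cases}$$

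Suppose first that some $l$ satisfies $r_l=n$ and $D_l<\min F\le D_{l+1}$. Then $F=H$, and
$$m_{r_l}\|x\|\le m_{r_l}|a_l|+\sum_{h>l:\,r_h<r_l}m_{r_h}|a_h|+\eta\|a\|_1 .$$
This gives $\|x\|\le\Psi(a)+\eta\|a\|_1$.

If there is no such $l$, then $\sigma_H(u_h)\le\eta$ whenever $r_h\ge n$. By Lemma 2.1(a),
$$m_n\|x\|\le\|x\|+\sum_{h:\,r_h<n}m_{r_h}|a_h|+\eta\|a\|_1 .$$
This gives $\|x\|\le\Phi(a)+\eta\|a\|_1$. ∎

## 5. Proof of Theorem 1

Use the standard weights and let $X_p=X^{(p)}$.

**The array.** Fix $\varepsilon>0$. Since $m_{r+1}-m_r\to\infty$ and $m_{r+1}/m_r\to1$, we can choose $\rho_1<\rho_2<\cdots$ with
$$\sum_{h\le i}m_{\rho_h}\le m_{\rho_i+1}-1,\qquad m_{\rho_i+1}\le(1+\varepsilon)m_{\rho_i}.\tag{7}$$
Let $Y$ be a block subspace of $X$. By Lemmas 3.3 and 2.2, it contains a flat, sparse, labelled sequence satisfying (4). Form the vectors $u^r_j$ from this sequence and put $w^i_j=u^{\rho_i}_j$.

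Fix row numbers $i_1,\dots,i_d$, with repetitions allowed, and set
$$N(a)=\max_i\sum_{l:\,i_l=i}|a_l|.$$
Apply Proposition 4.1 with $r_l=\rho_{i_l}$. By (7), for every $i$,
$$\sum_{l:\,i_l\le i}m_{r_l}|a_l|\le(m_{\rho_i+1}-1)N(a)\le(1+\varepsilon)m_{\rho_i}N(a).$$
The first bound gives $\Phi(a)\le N(a)$, and the second gives $\Psi(a)\le(1+\varepsilon)N(a)$.

If $i_1<\dots<i_d$, then $\Psi(a)=N(a)=\|a\|_\infty$. So for every $\eta>0$,
$$\Big\|\sum_la_lw^{i_l}_{j_l}\Big\|\le(1+\eta)\|a\|_\infty\qquad(i_1<\dots<i_d,\ \ j_1\ll\dots\ll j_d).\tag{8}$$
So far we have used only flatness and sparseness.

For the lower bounds, (4) gives $\|w^i_j\|\ge1$. A union of at most $d$ successive $\mathcal S_{\rho_i}$ sets lying beyond $d$ belongs to $\mathcal S_{\rho_i+1}$. So (4) also gives, for $j_1\ll\dots\ll j_d$,
$$\Big\|\sum_{l:\,i_l=i}a_lw^i_{j_l}\Big\|\ge\frac{m_{\rho_i}}{m_{\rho_i+1}}\sum_{l:\,i_l=i}|a_l|.$$
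By unconditionality and the bounds on $\Phi$ and $\Psi$, for arbitrary row numbers we obtain
$$\frac{N(a)}{1+\varepsilon}\le\Big\|\sum_la_lw^{i_l}_{j_l}\Big\|\le(1+2\varepsilon)N(a)\qquad(j_1\ll\dots\ll j_d).\tag{9}$$

**Passing to $X_p$.** The coordinatewise map $z\mapsto\operatorname{sign}(z)|z|^p$ preserves supports. It carries the linear span of a block sequence onto the linear span of the image sequence. For disjointly supported $z_l$,
$$\Big\|\sum_la_lz_l\Big\|_{X_p}^p=\Big\|\sum_l|a_l|^p|z_l|^p\Big\|.\tag{10}$$
So every block subspace of $X_p$ contains an array, still denoted $(w^i_j)$, of vectors of norm at least 1. It satisfies (8), and it satisfies (9) with $N(|a|^p)^{1/p}$ in place of $N(a)$.

**Parts (1) and (2), and reflexivity.** By (4) with $r=1$ and (10), every normalized block sequence in $X_p$ has a subsequence whose spreading model norm lies between $3^{-1/p}\|a\|_p$ and $\|a\|_p$. By (8) and unconditionality, the norms in each row of our array tend to 1, and any asymptotic model of a subarray is isometrically the basis of $c_0$.

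The first fact excludes block sequences equivalent to the basis of $c_0$. The second excludes block sequences equivalent to the basis of $\ell_1$, because all normalized block sequences of such a sequence satisfy a common lower $\ell_1$ estimate. Hence $X_p$ is reflexive, and (1) and (2) of the theorem follow.

**Part (3).** Let $\nu=\dim E$. Choose nonnegative vectors $\varphi_1,\dots,\varphi_K$ in the unit ball of $E^*$ such that
$$\|a\|_E\le(1+\varepsilon)\max_{i\le K}\sum_{s\le\nu}\varphi_i(s)|a_s|\qquad(a\in E).$$
Put
$$z_s=\sum_{i\le K}\varphi_i(s)^{1/p}\,w^i_{j(s,i)},\qquad j(1,1)\ll\dots\ll j(1,K)\ll j(2,1)\ll\dots\ll j(\nu,K).$$
This is a block sequence, and the $X_p$ form of (9) gives
$$(1+\varepsilon)^{-2}\|a\|_{E^{(p)}}\le\Big\|\sum_sa_sz_s\Big\|_{X_p}\le(1+2\varepsilon)\|a\|_{E^{(p)}}.$$
This proves block representability.

Given a subspace $W$, take the array in the block subspace supplied by the gliding hump. Each row is weakly null and its distance to $W$ tends to zero. Hence its distance to any finite codimensional subspace of $W$ tends to zero. In round $s$ of the game, the second player can therefore choose the indices $j(s,i)$ so that $z_s$ is as close as desired to the named subspace, and play a normalized nearby vector of that subspace. Since $\varepsilon$ is arbitrary, $E^{(p)}$ is an asymptotic space of $W$.

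Finally, $\ell_q^\nu=(\ell_{q/p}^\nu)^{(p)}$ for $p\le q\le\infty$. By (10), normalized block sequences in $X_p$ satisfy an upper $\ell_p$ estimate with constant 1, which excludes $q<p$. ∎

## 6. Proof of Theorem 2

Keep the standard weights. Since $X=X_1$ is reflexive, the coordinate functionals form a 1-unconditional basis of $X^*$.

**Lemma 6.1.** Every normalized block sequence in $X^*$ has a subsequence with a labelling $(f_t)_{t\in M}$ such that, for every $r\ge1$,
$$d^*_r:=\lim_{k\to\infty}\sup\Big\{\Big\|\sum_{t\in G}f_t\Big\|:G\in\mathcal S_r,\ G\subset M\cap[k,\infty)\Big\}\le m_r .$$

*Proof.* Put $\pi_{n,k}=\sigma_{n,k}/(m_n-1)$, so that $\pi_{n,k}\le2\|\cdot\|$. Let $(f_i)$ be the given sequence, let $s_i=\min\operatorname{supp}f_i$, and let $V_i$ be the space of vectors supported in $\operatorname{supp}f_i$. By (3) and Lemma 2.1(a),
$$f_i(x)\le\|x\|\le\max_{0\le n<s_i}\pi_{n,s_i}(x)\qquad(x\in V_i).$$

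By Hahn–Banach, extend $f_i$ from the diagonal of $V_i^{s_i}$ to a functional dominated by the seminorm $(x_n)\mapsto\max_n\pi_{n,s_i}(x_n)$. The dual norms of its components sum to at most 1. So there is a probability vector $(\lambda^i_n)_{n\ge0}$ with
$$f_i\le\sum_n\lambda^i_n\pi_{n,s_i}\quad\text{on }V_i.$$
Pass to a subsequence so that $\lambda^i_n\to\lambda_n$ for each $n\ge1$, and set $\lambda_0=1-\sum_{n\ge1}\lambda_n\ge0$.

Let $1\le t\le s_i$ and $x\in V_i$. We always have $\pi_{n,s_i}(x)\le\pi_{n,t}(x)$. For $n\ge t$, (2) gives
$$\pi_{n,s_i}(x)\le\frac{m_n}{m_n-1}|x|_t\le\pi_{0,t}(x)+\frac{\|x\|}{m_t-1}.$$
Let $\mu^{i,t}$ be obtained from $\lambda^i$ by moving all its mass on $[t,\infty)$ to $0$. It follows that
$$f_i(x)\le\sum_{n\ge0}\lambda_n\pi_{n,t}(x)+\Big(2\|\mu^{i,t}-\lambda\|_1+\frac1{m_t-1}\Big)\|x\|.$$

The bracket tends to zero if first $i\to\infty$ and then $t\to\infty$. So we can alternately choose labels and terms to obtain a labelled subsequence $(f_t)_{t\in M}$ whose brackets $\eta_t$ are summable.

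Let $G\in\mathcal S_r$ with $G\subset M$, and let $x\in c_{00}$. Apply the last inequality to the restriction of $x$ to each set $\operatorname{supp}f_t\subset G_t$. By Lemma 2.1(b) and (1),
$$\sum_{t\in G}f_t(x)\le\sum_n\lambda_n\sum_{t\in G}\pi_{n,t}(G_tx)+\sum_{t\in G}\eta_t\|x\|\le\Big(m_r+\sum_{t\in G}\eta_t\Big)\|x\|.$$
Let $\min G\to\infty$. ∎

The case $r=1$, together with unconditionality, proves the first assertion of Theorem 2.

**Lemma 6.2.** Every block subspace $Z$ of $X^*$ contains a normalized block sequence $(g_i)$ for which there is a flat sequence $(y_i)$ in $X$ with $\operatorname{supp}y_i\subset\operatorname{supp}g_i$ and $g_i(y_i)\to1$.

*Proof.* Take $(f_t)$ in $Z$ as in Lemma 6.1, and fix $n$ and $\varepsilon>0$. Since $1\le d_r^*\le r^2+2$, there are $r$ and $\gamma$ with
$$d^*_{r+n+1}/(1+\varepsilon)<\gamma<d^*_r.$$
Choose successive sums $h_s$ of the $f_t$, with index sets in $\mathcal S_r$ and $\|h_s\|\ge\gamma$. Label each by the minimum $s$ of its index set. Choose unit vectors $v_s$ with $\operatorname{supp}v_s\subset\operatorname{supp}h_s$ and $h_s(v_s)\ge\gamma$.

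With $c$ as in (6), put
$$v=\sum_sc_sv_s,\qquad h=\sum_{s\in\operatorname{supp}c}h_s.$$
Then $\|v\|\le1$, $\sigma_n(v)\le1+\varepsilon$ and $h(v)\ge\gamma$. If $c$ is supported far enough out, (S) gives $\|h\|\le(1+\varepsilon)\gamma$, and hence $\|v\|\ge1/(1+\varepsilon)$.

So $y=v/\|v\|$ and $g=h/\|h\|$ satisfy $\sigma_n(y)\le(1+\varepsilon)^2$ and $g(y)\ge1/(1+\varepsilon)$. Choose successive such pairs with $n\to\infty$ and $\varepsilon\to0$. ∎

Given $Z$, take these two sequences. Pass to a subsequence on which $(y_i)$ is sparse, and then apply Lemma 6.1 to $(g_i)$. The resulting labels serve for both sequences. Form $w^i_j=u^{\rho_i}_j$ from $(y_t)$, with $\rho_i$ as in (7), so that (8) holds. Put
$$h^i_j=\frac1{m_{\rho_i}}\sum_{t\in\operatorname{supp}c^{\rho_i,j}}g_t\ \in Z .$$
Then $\limsup_j\|h^i_j\|\le1$ and $h^i_j(w^i_j)\to1$. By (8) with $d=1$, it follows that $\|h^i_j\|\to1$.

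Evaluate $\sum_i a_ih^i_{j_i}$ at $\sum_i\operatorname{sign}(a_i)w^i_{j_i}$ and use (8). For every $\eta>0$ and $j_1\ll\dots\ll j_d$ we get
$$\frac{1-\eta}{1+\eta}\|a\|_1\le\Big\|\sum_{i\le d}a_ih^i_{j_i}\Big\|\le(1+\eta)\|a\|_1 .$$
This proves the second assertion of Theorem 2. ∎

## 7. Proof of Theorem 3

Take $m_0=2$ and $m_n=2+\max\{q!:q!\le n\}$ for $n\ge1$. By (4) with $r=1$, every normalized block sequence has a subsequence with an $\ell_1$ spreading model.

In a given block subspace, take a flat, sparse sequence labelled as in Lemma 2.2. The integer $n$ in that lemma must be $0$, since otherwise $\sigma_n(y_t)\ge m_n-1\ge2$ would contradict flatness. Hence (4) gives $\|u^r_j\|\ge1$.

Apply Proposition 4.1 with $d=m_{r+1}-1$, all $r_l=r$ and all $a_l=1$. Then $\Phi(a)=m_r$ and $\Psi(a)=1$. So any spreading model $(e_l)$ of a subsequence of $(u^r_j/\|u^r_j\|)_j$ satisfies
$$\|e_1+\dots+e_d\|\le m_r.$$
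Its constant of equivalence to the basis of $\ell_1$ is therefore at least $(m_{r+1}-1)/m_r$. This tends to infinity along $r=q!-1$.

These two facts exclude block sequences equivalent to the bases of $c_0$ and $\ell_1$, respectively. So the space is reflexive, and the theorem follows. ∎
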